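\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]

\def\R{\mathbb{R}}
\def\E{\mathrm E}
\def\d{\mathrm d}
\def\i{\mathrm i}
\def\s{\mathsf s}
\def\1{{\bf 1}}
\def\cov{\operatorname{cov}}
\def\rank{\operatorname{rank}}
\def\ran{\operatorname{ran}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Estimation of the distribution of the autoregressive coefficient from short random-coefficient AR(1) panels with common shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ random-coefficient AR(1) series of length $n$ whose innovations contain an unobserved common component, and study the distribution function $G$ of the autoregressive coefficient when $N\to\infty$ and $n$ is fixed. We prove that twelve observations per series determine $G$ for almost every path of the common shocks, and we construct a strongly consistent estimator. Here $G$ is arbitrary, the laws of the loadings and of the idiosyncratic noise are unknown and need only have finite variance, and the scale of the noise is a constant or an independent random multiplier of the series. For Gaussian noise the scales may depend on the other coefficients in any way, and $4r+6$ observations suffice with $r$ common components. For general noise with four moments and scales independent of the autoregressive coefficient, $n\ge 10r$ observations give $\sqrt N$-consistent estimators of the first $n-3$ moments of $G$. We also obtain a chi-square test of the Beta hypothesis which is valid for fixed $n$ throughout the long memory range.
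\end{abstract}

\section{Introduction}

Many economic aggregates are sums over a large number of units, each with its own degree of persistence and all exposed to the same economy-wide shocks. The basic model of such a population is the panel of random-coefficient AR(1) processes
\begin{equation}\label{panel}
X_i(t)\ =\ a_iX_i(t-1)+b_i\eta(t)+c_i\xi_i(t),\qquad i=1,\dots,N,
\end{equation}
observed at $t=1,\dots,n$. The common shocks $\eta(t)$, the idiosyncratic shocks $\xi_i(t)$ and the coefficients $a_i,b_i,c_i$ are all unobserved. Since Granger \cite{Gr} it has been known that the distribution function (d.f.) $G(x)=\Pr(a_i\le x)$ governs the dynamics of the aggregate and can produce long memory. Under suitable conditions only the common component survives in the cross-sectional average, see \cite{PS,Za}.

Leipus, Philippe, Pilipauskait\.e and Surgailis \cite{LPPS} estimated $G$ in \eqref{panel} by the empirical d.f.\ of the individual sample autocorrelations. Their estimator is consistent as $N,n\to\infty$, and their goodness-of-fit tests require $n/N\to\infty$. They point out that long panels are needed because each $a_i$ has to be estimated accurately, and that the fixed-$n$ method of Robinson \cite{Ro} covers neither common shocks nor long memory \cite[Remarks~3.2 and~4.1]{LPPS}. The parametric estimator of \cite{BSG}, the tail index estimator of \cite{LPPS2}, the bias corrections of \cite{JW,OY} and the mean group estimator of \cite{CP} also need $n\to\infty$. Panels of households or firms, however, typically have thousands of units and few dates.

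For fixed $n$ and independent series, finitely many moments of $G$ were estimated in \cite{Ro} and by Pesaran and Yang \cite{PY}. The whole of $G$ was identified for independent series with Gaussian innovations by Mavroeidis, Sasaki and Welch \cite{MSW}, under a completeness condition, and by Song, Lee and Ng \cite{SLN}. Tang and Yu \cite{TY} allow very general errors, but their identification comes from continuously distributed exogenous covariates, which \eqref{panel} does not have. Under conditional mean restrictions alone, Lee \cite{Lee} obtains only bounds on $G$. The classical methods for removing common shocks from short panels \cite{ALS,HNR} assume that all units have the same slope coefficients. We know of no earlier result which identifies even $\E a_i$ in \eqref{panel} for fixed $n$, random loadings $b_i$ and unknown noise law.

The present paper shows that a fixed panel length is enough. The main results, Theorems~\ref{thm:id} and~\ref{thm:cons}, state that $G$ is identified and can be consistently estimated from $n=12$ observations per series and a single realization of the common shocks. There is no condition on $G$, no stationarity, and no assumption on the density or the characteristic function of the noise. The scale $c_i$ is an unknown constant or an independent multiplier of the whole series. For Gaussian noise this restriction on the dependence of $c_i$ is not needed, and several common components are allowed. Theorem~\ref{thm:mom} extends Robinson's $\sqrt N$-estimation of moments to common shocks, for general noise and arbitrarily dependent $b_i$ and $c_i$. It leads to a test of the Beta hypothesis with $n=11$.

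The proofs have two ingredients. The first is that, although the common component generally contributes a matrix of full rank to the second moments of the panel, it contributes only rank two to the matrix of the differences $\E[X_i(t+1)X_i(s)-X_i(t)X_i(s+1)\mid\eta]$. The rest of that matrix is Toeplitz. Separating the two parts determines the first two conditional moments of $a_i$ given the first three observations. The second ingredient is an induction which extracts \emph{all} moments of $a_i$ from these two.

Section~2 introduces the assumptions and removes the common shocks. Section~3 proves the identification of $G$, and Section~4 constructs the estimator. Moments of $G$ are estimated in Section~5, and goodness-of-fit tests are given in Section~6. The Appendix contains the auxiliary proofs.

We write $\langle A,B\rangle=\operatorname{tr}(A^\top B)$ and $\|A\|^2=\langle A,A\rangle$ for matrices, $\ran A$ for the column space, and $\to_{\rm p}$, $\to_{\rm d}$ for convergence in probability and in distribution as $N\to\infty$.

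\section{Elimination of the common shocks}

We treat the common shocks as an unknown nonrandom parameter $\eta=(\eta(2),\dots,\eta(n))$, with $\eta(t)\in\R^r$. Let $X=(X(1),\dots,X(n))$ satisfy
\begin{equation}\label{model}
X(t)=aX(t-1)+\zeta(t),\qquad \zeta(t)=b^\top\eta(t)+c\,\xi(t),\qquad t=2,\dots,n,
\end{equation}
and put $\theta:=(a,b,c,X(1))$.

\smallskip
\noi{\bf Assumption A$_1$}\ \ $\xi(2),\dots,\xi(n)$ are independent copies of a random variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$, and are independent of $\theta$.

\smallskip
\noi{\bf Assumption A$_2$}\ \ $a\in[-1,1]$ has d.f.\ $G$, $\E|b|^2<\infty$ and $0<\E c^2<\infty$.

\smallskip
These two assumptions hold throughout. They allow any dependence between the components of $\theta$, and $X(1)$ need not have moments. A \emph{structure} $\s$ consists of the law of $\theta$, the law of $\xi$ and the path $\eta$. It determines the law $P_\s$ of $X$, and the panel is an i.i.d.\ sample $X_1,\dots,X_N$ from $P_\s$. A statement holds for \emph{generic} $\eta$ if it holds outside the zero set of a nonzero polynomial in $\eta$, which may depend on the law of $\theta$.

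The stationary panel of \cite{LPPS} is described by the next assumption. We add the continuity of the law of $\eta(0)$ and drop the conditions imposed there on $G$.

\smallskip
\noi{\bf Assumption B}\ \ $X_i(t)=\sum_{s\le t}a_i^{t-s}(b_i\eta(s)+c_i\xi_i(s))$. The four families $\{\eta(t)\}$, $\{\xi_i(t)\}$, $\{a_i\}$, $\{(b_i,c_i)\}$ are i.i.d.\ and mutually independent, $|a_i|<1$, and A$_2$ holds with $r=1$. Both kinds of shocks have mean $0$ and variance $1$, and $\eta(0)$ has a continuous d.f.

\begin{rem}\label{rem:B}{\rm Under Assumption B we condition on $\{\eta(t)\}$, as in \cite{An}. The series then become i.i.d.\ and satisfy A$_1$ and A$_2$. The conditional law of $\theta$ depends only on $\{\eta(t),\,t\le1\}$, and the law of $(a,b,c)$ is unchanged. By Fubini's theorem, the zero set of a nonzero polynomial is null for a product of atomless measures. Hence $(\eta(2),\dots,\eta(n))$ is generic with probability one.}
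\end{rem}

Fix $2\le d\le n-1$ and put $t_0:=n-d$. Vectors in $\R^d$ are indexed by $t=t_0,\dots,n-1$. Define the skew-symmetric $d\times d$ matrices
$$
Q:=\big(X(t+1)X(s)-X(t)X(s+1)\big)_{t,s},\qquad
T(\tau):=\big(\operatorname{sgn}(s-t)\,\tau_{|s-t|-1}\big)_{t,s},
$$
where $\tau=(\tau_0,\dots,\tau_{d-2})$ and the diagonal of $T(\tau)$ is zero. Let $H$ be the $d\times r$ matrix with rows $\eta(t+1)^\top$. Let ${\cal F}:=\sigma(\theta,X(1),\dots,X(t_0))$, and let $\bar X\in\R^d$ have coordinates $\E[X(t)|{\cal F}]$. Conditional expectations given ${\cal F}$ are integrals over $\xi(t_0+1),\dots,\xi(n)$.

\begin{prop}\label{prop:Q} We have
\begin{equation}\label{EQ}
\E[Q|{\cal F}]\ =\ (Hb)\bar X^\top-\bar X(Hb)^\top+c^2\,T(1,a,\dots,a^{d-2}).
\end{equation}
\end{prop}

\noi{\sc Proof.} On substituting \eqref{model}, the terms $aX(t)X(s)$ cancel, so that
\begin{equation}\label{Qz}
Q_{ts}=\zeta(t+1)X(s)-X(t)\zeta(s+1).
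\end{equation}
It remains to note that $\E[c\,\xi(t+1)X(s)|{\cal F}]$ equals $c^2a^{s-t-1}$ for $s>t$ and $0$ for $s\le t$. \hfill$\Box$

\medskip
For stationary series with $b=0$, \eqref{EQ} reduces to the relation between moments of $G$ and differences of autocovariances used in \cite{Ro}. The use of shifts to reveal a low rank is the displacement rank idea of \cite{KKM}.

Let $w:=\1(|X(1)|\le K)$, where $K=\infty$ is allowed if $\E X(1)^2<\infty$. Then $wX(t)$ is square integrable, and
\begin{equation}\label{dec}
\E[wQ]=B+T(\tau),\qquad B:=HM^\top-MH^\top,\quad M:=\E[w\bar Xb^\top],\quad \tau_k:=\E[wc^2a^k].
\end{equation}
To recover both summands from their sum, let ${\cal R}_r\subset\R^d$ be the closure of the union of the spaces $\ran T(\tau)$ over all $\tau$ with $\rank T(\tau)\le4r$. Call a subspace $V\subset\R^d$ \emph{separated} if $\dim V\le2r$ and $V\cap{\cal R}_r=\{0\}$.

\begin{prop}\label{prop:sep} Let $V$ be separated and let $\Pi$ be the orthogonal projection onto $V^\perp$.

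\noi{\rm(a)} The map $\tau\mapsto\Pi T(\tau)\Pi$ is injective. Its image contains unique matrices $C_0,\dots,C_{d-2}$ such that $\langle C_k,T(\tau)\rangle=\tau_k$ for all $\tau$.

\noi{\rm(b)} If $B$ is skew-symmetric, $\ran B=V$ and $\rank(B+T(\tau))\le\dim V$, then $\tau=0$.
\end{prop}

\begin{prop}\label{prop:gen} Let $r\ge1$ and $d\ge10r-1$. The set ${\cal R}_r$ is semialgebraic of dimension at most $8r-1$. If $\E[wbb^\top]$ is invertible, then for generic $\eta$ the $2r$ columns of $H$ and $M$ are linearly independent and span a separated subspace $V$. In particular, $\ran B=V$ in \eqref{dec}.
\end{prop}

\noi Both propositions are proved in the Appendix. By \eqref{EQ}, if $V$ is separated and $Hb\in V$ a.s., then
\begin{equation}\label{mult}
\E\big[\langle C_k,Q\rangle\,\big|\,{\cal F}\big]=c^2a^k,\qquad 0\le k\le d-2.
\end{equation}

\section{Identification of the distribution function}

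We distinguish two classes of structures.

\smallskip
\noi{\bf Case (i)} (unknown noise law). Here $r=1$, $n=12$ and the law of $\xi$ is arbitrary. The scale $c>0$ is independent of $(a,b/c,X(1)/c)$, and $\E e^{\epsilon c}<\infty$ for some $\epsilon>0$. The path satisfies
\begin{equation}\label{adm}
\eta(2)\eta(3)\ne0,\qquad (\eta(4),\dots,\eta(12))^\top\notin{\cal R}_1\subset\R^9.
\end{equation}

\noi{\bf Case (ii)} (Gaussian noise). Here $r$ is arbitrary, $n\ge4r+6$, $\xi\sim{\cal N}(0,1)$ and $c>0$ a.s.

\smallskip
Condition \eqref{adm} is generic by Proposition~\ref{prop:gen}. When $c$ is an unknown positive constant, Case~(i) places no restriction on the dependence between $a$, $b$ and $X(1)$. Under Assumption~B, its independence condition holds whenever $c$ is independent of $b/c$. Both cases allow $b=0$.

\begin{thm}\label{thm:id} Let $\s$ and $\s^*$ be two structures belonging to the same case, with d.f.s $G$ and $G^*$ of the autoregressive coefficient. In Case {\rm(i)} let the path $\eta$ of $\s$ be generic. Then $P_\s=P_{\s^*}$ implies $G=G^*$.
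\end{thm}

\noi{\sc Proof in Case (i).} A star marks objects belonging to $\s^*$. Take $d=9$, so that $t_0=3$, and put $Z:=(X(1),X(2),X(3))$.

\smallskip
\noi{\it Step 1: conditional moments.} We claim that there is a separated $V$ such that $Hb\in V$ a.s.\ under $\s$ and $H^*b\in V$ a.s.\ under $\s^*$.

If $b=0$ a.s.\ under $\s$, the line spanned by $H^*$ has this property, by \eqref{adm}. Otherwise fix $K<\infty$ with $\E[wb^2]>0$ and take $V$ from Proposition~\ref{prop:gen}. By \eqref{dec}, the matrix $B+T(\tau-\tau^*)=B^*$ has rank at most $2$. Proposition~\ref{prop:sep}(b) gives $B^*=B$. Thus the plane $V=\ran B^*$ is contained in the span of $H^*$ and $M^*$. It therefore equals this span, and the claim follows.

Consequently \eqref{mult} holds under both structures with the same matrices $C_k$. Multiplying it by a bounded function $f(Z)$ with compact support and using $P_\s=P_{\s^*}$, we get
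\begin{equation}\label{m1}
\E[c^2a^kf(Z)]=\E^*[c^2a^kf(Z)],\qquad k=0,1,2.
\end{equation}
This is an equality of finite signed measures. It extends to all bounded $f$, and for $k=0$ to all $f\ge0$.

\smallskip
\noi{\it Step 2: removal of the scale.} The function $F(z):=\min_{|x|\le1}(|z_2-xz_1|+|z_3-xz_2|)$ is homogeneous of degree one. We have $F(Z/c)\le(|\zeta(2)|+|\zeta(3)|)/c$, which is square integrable because $\E(b/c)^2=\E b^2/\E c^2$. For given $z_1,z_2$, at most one value of $z_3$ gives $F(z)=0$. As $\xi(3)$ is nondegenerate, $F(Z/c)$ is not a.s.\ zero.

Let $\psi(s):=\E c^s$, which is analytic for ${\rm Re}\,s>0$. Since $c$ is independent of $(a,Z/c)$,
$$
\frac{\E[c^2F(Z)^s]}{\E F(Z)^s}=\frac{\psi(s+2)}{\psi(s)},\qquad 0<s<2.
$$
By \eqref{m1} and analytic continuation, $\psi(s+2)\psi^*(s)=\psi^*(s+2)\psi(s)$ for all $s>0$. Letting $s\downarrow0$ and then taking $s=2,4,\dots$, we see that the even moments of $c$ agree. They determine the law of a positive variable with an exponential moment, so $\psi=\psi^*$.

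Now let $f(z)=|z|^{\i y}h(z/|z|)$, $f(0)=0$, with $y\in\R$ and $h$ bounded. The left side of \eqref{m1} equals $\psi(2+\i y)\,\E[a^kf(Z/c)]$. The zeros of $\psi(2+\i y)$ are isolated, so by continuity $\E[a^kf(Z/c)]=\E^*[a^kf(Z/c)]$ for all $y$. The same equality holds for $f=\1_{\{0\}}$. By uniqueness of the Fourier transform in $\log|z|$, it holds for every bounded $f$.

The series $X/c$ satisfies \eqref{model} with loading $b/c$ and scale $1$. We may therefore assume that $c=1$ under both structures and that
\begin{equation}\label{m2}
\E[a^kf(Z)]=\E^*[a^kf(Z)],\qquad k=0,1,2,
\end{equation}
whenever $f(Z)$ is integrable. This is the only relation between the structures used below. From now on $w=\1(|X(1)|\le K)$ with $K<\infty$ large.

\smallskip
\noi{\it Step 3: the noise law near zero frequency.} The product $\zeta(2)\zeta(t)$, $t=2,3$, is a polynomial in $(a,Z)$ of degree at most two in $a$. By \eqref{m2}, the quantities
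$$
\E[w\zeta(2)\zeta(t)]-\1(t=2)\,\E w=\E[wb^2]\,\eta(2)\eta(t),\qquad t=2,3,
$$
are the same under both structures. Hence either $\rho:=\eta(3)/\eta(2)=\eta^*(3)/\eta^*(2)$, or $b=0$ a.s.\ under both structures, in which case we put $\rho:=1$. In either case $\rho\ne0$. Define
$$
U:=X(2)-\rho X(1),\qquad W:=X(3)-\rho^2X(1),\qquad m:=(a-\rho)X(1)+b\eta(2),
$$
with $\eta^*(2)$ in place of $\eta(2)$ under $\s^*$. Under both structures,
\begin{equation}\label{UW}
U=m+\xi(2),\qquad W=aU+\rho m+\xi(3).
\end{equation}
Let $\phi(u):=\E e^{\i u\xi}$. From \eqref{UW},
$$
\E[we^{\i uU}]=\phi(u)\,\E[we^{\i um}],\qquad
\E\big[we^{\i uU}\big(U-\rho^{-1}(W-aU)\big)\big]=-\i\phi'(u)\,\E[we^{\i um}].
$$
By \eqref{m2}, the left sides are the same under both structures. Their ratio determines $\phi'/\phi$ near $0$, as in arguments of Kotlarski's type \cite{Ko}. Thus $\phi=\phi^*\ne0$ on some interval $(-\delta,\delta)$.

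A characteristic function which is analytic at $0$ is analytic in a strip around $\R$ \cite[Theorem~7.1.1]{Lu}. So if $\phi$ is analytic at $0$, then $\phi=\phi^*$ on $\R$ and the zeros of $\phi$ are isolated. In this case put $I:=\R$. Otherwise put $I:=(-\delta,\delta)$.

\smallskip
\noi{\it Step 4: all moments of $a$.} Define a finite signed measure $\nu$ on $[-1,1]\times\R$ by
$$
\int g\,\d\nu:=\E[wg(a,m)]-\E^*[wg(a,m)],
$$
and put $f_k(u):=\int a^ke^{\i um}\,\d\nu$. Since $\int|m|\,\d|\nu|<\infty$, the functions $f_k$ and $f_k'$ are bounded and continuous. By \eqref{UW},
$$
\E[wa^je^{\i uU+\i vW}]=\phi(v)\,\E[wa^je_{u,v}(a,m)],\qquad e_{u,v}(a,m):=\phi(u+av)\,e^{\i(u+av+\rho v)m}.
$$
Consider the open set of $(u,v)$ with $|v|<\delta$ and $[u-|v|,u+|v|]\subset I$. On this set \eqref{m2} gives $\int e_{u,v}\,\d\nu=0$ and $\int a\,e_{u,v}\,\d\nu=0$. Differentiate the first identity in $v$ and the second in $u$, and subtract. As $(\partial_v-a\partial_u)e_{u,v}=\i\rho m\,e_{u,v}$, we also obtain $\int m\,e_{u,v}\,\d\nu=0$.

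We prove by induction on $k\ge0$ that $f_k=0$ on $I$. Suppose that $f_l=0$, and hence $f_l'=0$, on $I$ for all $l<k$. Apply Lemma~\ref{lem:shear} of the Appendix to $\nu$ and to $m\,\nu(\d a,\d m)$. It shows that $p:=\phi f_k$ and $q:=\phi f_k'$ are polynomials on $I$. Since $p'=\phi'f_k+q$,
\begin{equation}\label{ode}
p\,\phi'=(p'-q)\,\phi\qquad\text{on }I.
\end{equation}

Suppose first that $\phi$ is not analytic at $0$. If $p\not\equiv0$, then by \eqref{ode} the continuous function $\phi'/\phi$ is rational near $0$. This makes $\phi$ analytic at $0$, a contradiction. Hence $p\equiv0$.

Suppose next that $\phi$ is analytic at $0$, so that $I=\R$. Then $p$ and $q$ are bounded polynomials, hence constants. Putting $u=0$ in \eqref{ode} and using $\phi'(0)=0$ gives $q=0$. Thus $p\phi'\equiv0$, and $p=0$ because $\xi$ is nondegenerate.

In both cases $\phi\neq0$ on a dense subset of $I$, so $f_k=0$ on $I$. This completes the induction. Taking $u=0$ gives $\E[wa^k]=\E^*[wa^k]$ for all $k$. Let $K\to\infty$. Since a law on $[-1,1]$ is determined by its moments, $G=G^*$. \hfill$\Box$

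\medskip
\noi{\sc Proof in Case (ii).} We place both structures in one exponential family and then use the classical Laplace transform argument for mixtures, cf.\ \cite{BN}.

Let $J$ be the $(n-2)\times(n-2)$ matrix with ones next to the diagonal and zeros elsewhere. Its eigenvalues $2\cos(j\pi/(n-1))$, $1\le j\le n-2$, are distinct. Let $L\subset\R^{n-2}$ be spanned by the first and last unit vectors, by the $2r$ coordinate sequences of $(\eta(t))_{2\le t<n}$ and $(\eta(t+1))_{2\le t<n}$, and by the same sequences for $\eta^*$. Then $\dim L\le4r+2$, so $\dim L^\perp\ge2$. Let $\Pi$ be the orthogonal projection onto $L^\perp$ and put
$$
S(y):=\big(|y|^2,\ y^\top Jy,\ y-\Pi y\big)\in\R^2\times L .
$$
Expand the sum of squares in the Gaussian likelihood. Under either structure, the conditional density of $(X(2),\dots,X(n-1))$ given $\theta$ and $X(n)$ is
$$
\exp\{\vartheta^\top S(y)-\Phi(\vartheta)\},\qquad
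\vartheta=\Big(-\frac{1+a^2}{2c^2},\ \frac{a}{2c^2},\ \ell\Big),
$$
where $\ell\in L$ is a function of $(\theta,X(n))$ and $\Phi(\vartheta)$ is the normalizing constant.

We check that $S$ is a submersion at some point. If it is not, then $\Pi y$ and $\Pi Jy$ are linearly dependent for every $y$. Thus $\Pi J(y+z)$ is a multiple of $y$ for all $0\ne y\in L^\perp$ and $z\in L$. Taking $z=0$ and subtracting, we see that both $\Pi Jy$ and $\Pi Jz$ are multiples of $y$. As $\dim L^\perp\ge2$, it follows that $\Pi Jz=0$. So $L$ and $L^\perp$ are invariant under $J$, and every nonzero vector of $L^\perp$ is an eigenvector. This is impossible because the eigenvalues are distinct.

Let $\Lambda$ and $\Lambda^*$ be the conditional laws of $\vartheta$ given $(X(1),X(n))$. For almost every value of this pair, the Laplace transforms of $e^{-\Phi}\Lambda$ and $e^{-\Phi}\Lambda^*$ are finite and equal at $S(y)$ for almost every $y$. By the submersion property they are finite and equal almost everywhere on an open ball. By convexity they are finite on the whole ball, hence continuous and equal there. Therefore $\Lambda=\Lambda^*$. The ratio $-\vartheta_2/\vartheta_1=a/(1+a^2)$ determines $a\in[-1,1]$, so $G=G^*$. \hfill$\Box$

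\begin{rem}{\rm Some idiosyncratic noise is necessary. If $c=0$ and $a$, $b\ne0$, $X(1)$ are nonrandom, all series coincide and a change of $\eta$ compensates for any change of $a$. We do not claim that the lengths $12$ and $4r+6$ are minimal. For non-Gaussian noise we do not know whether a fixed $n$ determines all of $G$ when $r\ge2$, or when $c$ and $b/c$ are dependent. For those models, with $a$ independent of $c$, Section~5 gives the first $n-3$ moments.}
\end{rem}

\section{Consistent estimation of the distribution function}

We use the minimum distance method \cite{Wo}. For laws $P,P'$ on $\R^n$, let $\|P-P'\|_\gamma$ be the distance between their characteristic functions in $L^2(\gamma)$, where $\gamma$ is the standard Gaussian measure. This distance metrizes weak convergence of probability laws. The empirical characteristic function is an average of bounded i.i.d.\ terms, so the empirical law $P_N$ of $X_1,\dots,X_N$ satisfies
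\begin{equation}\label{emp}
\E\|P_N-P_\s\|_\gamma^2\le N^{-1},\qquad \E\|P_N-P_\s\|_\gamma^4=O(N^{-2}).
\end{equation}

Fix one of the two cases. For $k\ge1$, let $\Theta_k$ be the set of its structures satisfying
$$
\E(|b|^2+c^2+|\log c|)\le k,\qquad \E|\xi|\ge1/k,\qquad|\eta|\le k.
$$
In Case (i) we also require that $\E e^{c/k}\le k$, and that $\eta$ is at distance at least $1/k$ from the closed set where \eqref{adm} fails. The sets $\Theta_k$ increase, and their union contains every structure of the given case with $\E|\log c|<\infty$. For each $k$ fix a countable list of structures in $\Theta_k$ whose laws are dense in $\{P_{\s'}:\s'\in\Theta_k\}$.

Take the smallest $k$ whose list contains a structure $\s'$ with $\|P_{\s'}-P_N\|_\gamma<2N^{-1/5}$. Let $\widehat G_N$ be the d.f.\ of $a$ under the first such structure. If there is no such $k$, define $\widehat G_N$ arbitrarily.

\begin{thm}\label{thm:cons} Let $\s$ be as in Theorem~\ref{thm:id} and let $\E|\log c|<\infty$. Then $\widehat G_N\to G$ weakly with probability one as $N\to\infty$. If $G$ is continuous, then $\sup_x|\widehat G_N(x)-G(x)|\to0$ a.s.
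\end{thm}

\noi{\sc Proof.} We first show that, for fixed $k$ and structures $\s_j$ with d.f.s $G_j$,
\begin{equation}\label{cont}
\s_j\in\Theta_k,\quad\|P_{\s_j}-P_\s\|_\gamma\to0\qquad\Longrightarrow\qquad G_j\to G\ \text{ weakly}.
\end{equation}
The laws of $X(1)$ under $\s_j$ converge. The laws of $a$, $b$, $\log c$ and $\xi$ are tight by the definition of $\Theta_k$. Hence every subsequence has a further subsequence along which the laws of $\theta$ and $\xi$ and the paths $\eta$ converge, with $c>0$ in the limit.

The upper moment bounds pass to the limit by Fatou's lemma. In Case (i), condition \eqref{adm} and the independence of $c$ and $(a,b/c,X(1)/c)$ are preserved as well. By uniform integrability the limit noise has mean zero and $\E|\xi|\ge1/k$, so its variance $\sigma^2$ lies in $(0,1]$. Replacing $(c,\xi)$ by $(\sigma c,\xi/\sigma)$, we obtain a structure $\s^*$ of the same case. Since $X$ is a continuous function of $\theta$, the noise and $\eta$, we have $P_{\s^*}=P_\s$. Theorem~\ref{thm:id} gives $G^*=G$, which proves \eqref{cont}.

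Let $\s\in\Theta_{k_0}$. By \eqref{emp} and the Borel--Cantelli lemma, a.s.\ $\|P_N-P_\s\|_\gamma\le N^{-1/5}$ for all large $N$. For such $N$ the selected structure belongs to $\Theta_{k_0}$, and its law is within $3N^{-1/5}$ of $P_\s$. Now apply \eqref{cont}. Weak convergence to a continuous d.f.\ is uniform. \hfill$\Box$

\medskip
By Remark~\ref{rem:B} we obtain the following result for the stationary panel. In Case~(i), only the first twelve observations of each series are used.

\begin{cor} Let Assumption B hold, with $c>0$ and $\E|\log c|<\infty$. Suppose that either

\noi{\rm(i)} $n\ge12$, and $c$ has an exponential moment and is independent of $b/c$ (for instance, $c$ is nonrandom); or

\noi{\rm(ii)} $n\ge10$ and $\xi$ is Gaussian.

\noi Then, for every $G$, the corresponding estimator $\widehat G_N$ converges weakly to $G$ with probability one as $N\to\infty$ with $n$ fixed.
\end{cor}

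\begin{rem}{\rm The estimator $\widehat G_N$ shows that consistent estimation is possible. We give neither a rate of convergence nor an efficient algorithm for it. The estimators of the next section solve a finite-dimensional problem and converge at the parametric rate.}
\end{rem}

\section{Estimation of moments}

In this section we assume neither Case (i) nor Case (ii), and $r$ is only an upper bound on the number of common components. Take $d=n-1$ and $w=1$. Let $Q_i$ be the matrix $Q$ of the $i$th series, and put
$$
\widehat D:=\frac1N\sum_{i=1}^NQ_i,\qquad\widehat\kappa:=1+\frac2N\sum_{i=1}^NX_i(n)^2 .
$$
For $j=0,\dots,r$ define
\begin{equation}\label{ls}
\delta_j:=\min\big\{\|\widehat D-T(\tau')-B'\|:\ \max_k|\tau'_k|\le\widehat\kappa,\ B'=-B'^\top,\ \rank B'\le2j\big\}.
\end{equation}
Let $\widehat r$ be the smallest $j$ with $\delta_j\le N^{-1/4}$, or $\widehat r=r$ if there is none. Let $(\widehat\tau,\widehat B)$ be a measurable minimizer in \eqref{ls} for $j=\widehat r$.

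\begin{thm}\label{thm:mom} Let $n\ge10r$, $r\geq 1$, and
\begin{equation}\label{four}
\E(\xi^4+|b|^4+c^4)<\infty,\qquad\E\big[(1+|b|^2+c^2)X(1)^2\big]<\infty.
\end{equation}
Put $r_0:=\rank\E bb^\top$ and $\tau_k=\E[c^2a^k]$, $0\le k\le n-3$. For generic $\eta$ we have $\Pr(\widehat r=r_0)\to1$ and
\begin{equation}\label{clt}
N^{1/2}(\widehat\tau-\tau)\to_{\rm d}{\cal N}(0,\Omega),\qquad\Omega_{kl}:=\cov\big(\langle C_k,Q\rangle,\langle C_l,Q\rangle\big),
\end{equation}
where the $C_k$ correspond to $V=\ran B$. If the $\widehat C_k$ correspond to $\ran\widehat B$, the sample covariance matrix $\widehat\Omega$ of the vectors $(\langle\widehat C_k,Q_i\rangle)_k$ is consistent for $\Omega$.

In particular, if $a$ and $c$ are independent, the ratios $\widehat\tau_k/\widehat\tau_0$ are $\sqrt N$-consistent and jointly asymptotically normal estimators of $\E a^k$, $1\le k\le n-3$.
\end{thm}

\noi{\sc Proof.} Write $b$ in an orthonormal basis of $\ran\E bb^\top$ and project $\eta(t)$ onto this space. This gives a model with $r_0$ components and an invertible second moment matrix of loadings. Propositions~\ref{prop:sep} and~\ref{prop:gen} apply to it with $r_0$ in place of $r$. If $r_0=0$, then $V=\{0\}$ and the conclusions of Proposition~\ref{prop:sep} are trivial.

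Let $D:=\E Q=B+T(\tau)$. By \eqref{Qz}, \eqref{four} and $|X(t)|\le|X(1)|+\sum_s|\zeta(s)|$, we have $\E\|Q\|^2<\infty$. Thus $N^{1/2}(\widehat D-D)$ is asymptotically normal. Also, $\widehat\kappa$ converges to a finite limit which is at least $1+2\E c^2>\max_k|\tau_k|$.

With probability tending to one, $\delta_{r_0}\le\|\widehat D-D\|\le N^{-1/4}$. Then $\widehat r\le r_0$, the pair $(\widehat\tau,\widehat B)$ lies in a fixed compact set, and $\|T(\widehat\tau)+\widehat B-D\|\le2N^{-1/4}$. By Proposition~\ref{prop:sep}(b), $(\tau,B)$ is the only solution of $T(\tau')+B'=D$ with $\rank B'\le2r_0$. Compactness gives $(\widehat\tau,\widehat B)\to_{\rm p}(\tau,B)$. As rank is lower semicontinuous, $\Pr(\widehat r=r_0)\to1$.

Write matrices in blocks according to $\R^d=V\oplus V^\perp$. Near $B$, the skew-symmetric matrices $B'$ of rank at most $2r_0$ are those with $B'_{22}=B'_{21}(B'_{11})^{-1}B'_{12}$. They form a smooth manifold whose tangent space at $B$ is ${\cal T}_0:=\{A=-A^\top:\Pi A\Pi=0\}$. By Proposition~\ref{prop:sep}(a), the map $(\tau',B')\mapsto T(\tau')+B'$ has an injective derivative at $(\tau,B)$, with image ${\cal T}:=T(\R^{d-1})\oplus{\cal T}_0$. Since $\|T(\widehat\tau)+\widehat B-D\|\le2\|\widehat D-D\|$ with probability tending to one, it follows that $(\widehat\tau-\tau,\widehat B-B)=O_{\rm p}(N^{-1/2})$.

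The residual $\widehat D-T(\widehat\tau)-\widehat B$ is $O_{\rm p}(N^{-1/2})$. It is orthogonal to the tangent space at the minimizer, which is within $O_{\rm p}(N^{-1/2})$ of ${\cal T}$. Moreover $C_k\in{\cal T}$, because $T(\tau')-\Pi T(\tau')\Pi\in{\cal T}_0$ for every $\tau'$. So the inner product of the residual with $C_k$ is $O_{\rm p}(N^{-1})$. Since $C_k\perp{\cal T}_0$, we also have $\langle C_k,\widehat B-B\rangle=O_{\rm p}(N^{-1})$. Therefore
$$
\widehat\tau_k-\tau_k=\langle C_k,\widehat D-D\rangle+O_{\rm p}(N^{-1}),
$$
which proves \eqref{clt}. The $C_k$ are defined and continuous as functions of $\Pi$ near its true value, so $\widehat\Omega\to_{\rm p}\Omega$. The last assertion follows from the delta method. \hfill$\Box$

\begin{rem}{\rm Under Assumption B and the first condition in \eqref{four}, the second condition holds conditionally on $\{\eta(t)\}$, a.s., as soon as $\E(1-|a|)^{-1}<\infty$. Indeed, the unconditional expectation equals $\E[(1+b^2+c^2)(b^2+c^2)]\,\E(1-a^2)^{-1}$. This is the integrability condition of \cite{LPPS}, and it allows long memory. The matrix $\Omega$ depends on the common shocks, so the unconditional limit in \eqref{clt} is mixed normal.}
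\end{rem}

\section{Goodness-of-fit testing}

Section 4 gives a test of any weakly closed hypothesis ${\cal G}$, provided a bound on the nuisance parameters is known.

\begin{cor} Let $\s$ be as in Theorem~\ref{thm:id}, and let $\s\in\Theta_k$ for a known $k$. Fix $\omega\in(0,1)$. Reject $H_0\colon G\in{\cal G}$ if no structure $\s'\in\Theta_k$ with d.f.\ in ${\cal G}$ satisfies $\|P_{\s'}-P_N\|_\gamma\le(\omega N)^{-1/2}$. This test has level at most $\omega$ for every $N$ and is consistent against every $G\notin{\cal G}$.
\end{cor}

\noi{\sc Proof.} The level follows from \eqref{emp} and Markov's inequality, and the consistency from \eqref{cont}. \hfill$\Box$

\medskip
For the composite Beta hypothesis there is a simple test which needs no such bound. Let $G$ have density proportional to $x^{\alpha-1}(1-x)^{\beta-1}$ on $(0,1)$, with $\alpha,\beta>0$. The individual series have long memory for $1<\beta<2$. The aggregated common component has long memory for $1/2<\beta<1$ \cite{PS,Za}. In the latter range the individual series have infinite variance, and the results of \cite{LPPS} do not apply. To cover both ranges we pass to first differences, as in \cite{PY}.

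The test rests on the fact that, for a Beta law, the ratios
\begin{equation}\label{lam}
\lambda_k:=\frac{\E[(1-a)^2a^{k-1}]}{\E[(1-a)^3a^{k-1}]},\qquad k=1,\dots,n-5,
\end{equation}
equal $(\alpha+\beta+1+k)/(\beta+2)$, and so lie on a straight line. Compute $\widehat\tau$ and $\widehat\Omega$ as in Section~5, with $r=1$, from the series $Y_i(t):=X_i(t+1)-X_i(t)$, $1\le t\le n-1$. Put $\widehat\lambda_k:=\widehat\tau_k/(\widehat\tau_k-\widehat\tau_{k+1})$. Let $\widehat\Sigma$ be the delta method estimate of the asymptotic covariance matrix of $\widehat\lambda$, and define
\begin{equation}\label{chi}
S_N:=N\min_{x,y\in\R}\big(\widehat\lambda-l(x,y)\big)^\top\widehat\Sigma^{-1}\big(\widehat\lambda-l(x,y)\big),\qquad l(x,y):=(x+ky)_{1\le k\le n-5}.
\end{equation}

\begin{cor} Let Assumption B hold, with $n\ge11$ and $\E(\xi^4+b^4+c^4)<\infty$. If $G$ is a Beta d.f.\ with $\alpha,\beta>0$, then
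$$
S_N\to_{\rm d}\chi^2_{n-7}.
$$
If $(\widehat x,\widehat y)$ is the minimizer in \eqref{chi}, then $\widehat\alpha:=1+(\widehat x-1)/\widehat y$ and $\widehat\beta:=1/\widehat y-2$ are $\sqrt N$-consistent and, conditionally on $\{\eta(t)\}$, asymptotically normal. If $G$ is a continuous d.f.\ on $(0,1)$ for which the numbers \eqref{lam} do not lie on a line, then $S_N\to_{\rm p}\infty$.
\end{cor}

\noi{\sc Proof.} Let $G$ be any continuous d.f.\ on $(0,1)$, and condition on $\{\eta(t)\}$. Write $\Delta g(t):=g(t+1)-g(t)$. Then
$$
Y(1)=(a-1)X(1)+\zeta(2),\qquad Y(t)=aY(t-1)+b\,\Delta\eta(t)+c\,\Delta\xi(t),\quad t\ge2.
$$
The coefficient of $c\,\xi(u)$ in $Y(s)$ is $g_{s+1-u}$, where $g_0=1$, $g_j=-(1-a)a^{j-1}$ for $j\ge1$, and $g_j=0$ for $j<0$. Hence \eqref{EQ} holds for $Y$, with $d=n-2$, ${\cal F}=\sigma(\theta)$ and the path $\Delta\eta$, if $a^k$ is replaced by $g_k-g_{k+1}$. Thus \eqref{dec} holds with
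$$
\tau_0=\E c^2\,\E(2-a),\qquad\tau_k=-\E c^2\,\E[(1-a)^2a^{k-1}],\quad1\le k\le n-4.
$$
In particular $|\tau_k|\le2\E c^2\le2\E Y(n-1)^2$ and $\lambda_k=\tau_k/(\tau_k-\tau_{k+1})$.

The proof of Proposition~\ref{prop:gen} uses only the triangular form \eqref{tri}. This form holds for $Y$ in the coordinates $\eta(2),\Delta\eta(2),\dots,\Delta\eta(n-1)$. The second condition in \eqref{four} holds for $Y(1)$ a.s., because the unconditional expectation of $(1+b^2+c^2)(1-a)^2X(1)^2$ equals
$$
\E[(1+b^2+c^2)(b^2+c^2)]\ \E\frac{1-a}{1+a}<\infty .
$$
So the proof of Theorem~\ref{thm:mom} applies to $Y$ and gives \eqref{clt} and $\widehat\Omega\to_{\rm p}\Omega$.

We show that $\Omega$ is nonsingular. Let $A$ be a linear combination of the $C_k$ for which $\langle A,Q\rangle$ is a.s.\ constant. We have $\langle A,Q\rangle=2c\sum_{t,s}A_{ts}\Delta\xi(t+1)Y(s)$. Given $a,b,c,\xi(2),\dots,\xi(n)$, this is an affine function of $X(1)$ with slope
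$$
2c(a-1)\sum_{t,s}A_{ts}\,\Delta\xi(t+1)\,a^{s-1}.
$$
When $c\ne0$, the variable $X(1)$ is conditionally nondegenerate, so the slope vanishes. The vector $(\Delta\xi(t+1))_t$ has a nonsingular covariance matrix, so $A(1,a,\dots,a^{d-1})^\top=0$ for $G$-almost every $a$. As $G$ has infinite support, $A=0$. The $C_k$ are linearly independent, so $\Omega$ is nonsingular.

The map $\tau\mapsto\lambda$ has a surjective derivative, since $\lambda_k$ depends only on $\tau_k,\tau_{k+1}$ and $\partial\lambda_k/\partial\tau_{k+1}\ne0$. Hence $N^{1/2}(\widehat\lambda-\lambda)\to_{\rm d}{\cal N}(0,\Sigma)$ with $\Sigma$ nonsingular, and $\widehat\Sigma\to_{\rm p}\Sigma$. Now \eqref{chi} is a generalized least squares fit of $n-5$ values by two parameters, and all three assertions follow. The limit $\chi^2_{n-7}$ does not depend on the common shocks, so it also holds unconditionally. \hfill$\Box$

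\medskip
Since $S_N$ uses only differences, it is unchanged if an arbitrary individual mean is added to each series.

\begin{thebibliography}{99}\small

\bibitem{ALS} S.C. Ahn, Y.H. Lee and P. Schmidt. Panel data models with multiple time-varying individual effects. {\it J. Econometrics} 174 (2013), 1--14.

\bibitem{An} D.W.K. Andrews. Cross-section regression with common shocks. {\it Econometrica} 73 (2005), 1551--1585.

\bibitem{BN} O. Barndorff-Nielsen. Identifiability of mixtures of exponential families. {\it J. Math. Anal. Appl.} 12 (1965), 115--121.

\bibitem{BSG} J. Beran, M. Sch\"utzner and S. Ghosh. From short to long memory: aggregation and estimation. {\it Comput. Statist. Data Anal.} 54 (2010), 2432--2442.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. {\it Real Algebraic Geometry}. Springer, 1998.

\bibitem{CP} A. Chudik and M.H. Pesaran. Common correlated effects estimation of heterogeneous dynamic panel data models with weakly exogenous regressors. {\it J. Econometrics} 188 (2015), 393--420.

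\bibitem{Gr} C.W.J. Granger. Long memory relationships and the aggregation of dynamic models. {\it J. Econometrics} 14 (1980), 227--238.

\bibitem{HNR} D. Holtz-Eakin, W. Newey and H.S. Rosen. Estimating vector autoregressions with panel data. {\it Econometrica} 56 (1988), 1371--1395.

\bibitem{JW} K. Jochmans and M. Weidner. Inference on a distribution from noisy draws. arXiv:1803.04991.

\bibitem{KKM} T. Kailath, S.-Y. Kung and M. Morf. Displacement ranks of matrices and linear equations. {\it J. Math. Anal. Appl.} 68 (1979), 395--407.

\bibitem{Ko} I. Kotlarski. On characterizing the gamma and the normal distribution. {\it Pacific J. Math.} 20 (1967), 69--76.

\bibitem{Lee} W. Lee. Identification and estimation of dynamic random coefficient models. arXiv:2505.01600.

\bibitem{LPPS} R. Leipus, A. Philippe, V. Pilipauskait\.e and D. Surgailis. Nonparametric estimation of the distribution of the autoregressive coefficient from panel random-coefficient AR(1) data. {\it J. Multivariate Anal.} 153 (2017), 121--135. arXiv:1509.07747.

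\bibitem{LPPS2} R. Leipus, A. Philippe, V. Pilipauskait\.e and D. Surgailis. Estimating long memory in panel random-coefficient AR(1) data. arXiv:1710.09735.

\bibitem{Lu} E. Lukacs. {\it Characteristic Functions}, 2nd ed. Griffin, 1970.

\bibitem{MSW} S. Mavroeidis, Y. Sasaki and I. Welch. Estimation of heterogeneous autoregressive parameters with short panel data. {\it J. Econometrics} 188 (2015), 219--235.

\bibitem{OY} R. Okui and T. Yanagi. Panel data analysis with heterogeneous dynamics. {\it J. Econometrics} 212 (2019), 451--475.

\bibitem{PY} M.H. Pesaran and L. Yang. Heterogeneous autoregressions in short $T$ panel data models. arXiv:2306.05299.

\bibitem{PS} D. Puplinskait\.e and D. Surgailis. Aggregation of random-coefficient AR(1) process with infinite variance and common innovations. {\it Lith. Math. J.} 49 (2009), 446--463.

\bibitem{Ro} P.M. Robinson. Statistical inference for a random coefficient autoregressive model. {\it Scand. J. Statist.} 5 (1978), 163--168.

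\bibitem{SLN} M. Song, S. Lee and S. Ng. Empirical Bayes estimation in heterogeneous coefficient panel models. arXiv:2601.07059.

\bibitem{St} R.S. Strichartz. Radon inversion: variations on a theme. {\it Amer. Math. Monthly} 89 (1982), 377--384.

\bibitem{TY} X. Tang and P. Yu. Estimation of random-coefficient dynamic panel data models with a fixed $T$. arXiv:2608.23988.

\bibitem{Wo} J. Wolfowitz. The minimum distance method. {\it Ann. Math. Statist.} 28 (1957), 75--88.

\bibitem{Za} P. Zaffaroni. Contemporaneous aggregation of linear dynamic models in large economies. {\it J. Econometrics} 120 (2004), 75--102.

\end{thebibliography}

\section{Appendix: remaining proofs and an auxiliary lemma}

\noi{\sc Proof of Proposition \ref{prop:sep}.} Write $T=T(\tau)$. Recall that the range of a skew-symmetric matrix is the orthogonal complement of its kernel.

(a) Suppose $\Pi T\Pi=0$. Then $T=({\rm Id}-\Pi)T+\Pi T({\rm Id}-\Pi)$ has rank at most $2\dim V\le4r$, so $V\cap\ran T=\{0\}$. But $T$ maps $V^\perp$ into $V$, so it vanishes on $V^\perp$. Hence $\ran T\subset V$, and $T=0$. The $C_k$ are the basis of the image dual to the basis $\Pi T(e_k)\Pi$, where the $e_k$ are the unit vectors. They satisfy $\langle C_k,T(\tau)\rangle=\langle C_k,\Pi T(\tau)\Pi\rangle=\tau_k$.

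(b) Here $\rank T\le\rank(B+T)+\rank B\le4r$, so again $V\cap\ran T=\{0\}$. It follows that $\ker(B+T)=\ker B\cap\ker T$. Passing to orthogonal complements gives $\rank(B+T)=\dim V+\rank T$. Hence $T=0$. \hfill$\Box$

\medskip
\noi{\sc Proof of Proposition \ref{prop:gen}.} We use the following standard facts about semialgebraic sets \cite{BCR}. Closures and projections are semialgebraic and do not increase dimension. The dimension of a family is at most that of its base plus the largest dimension of a fibre. A semialgebraic set of positive codimension lies in the zero set of a nonzero polynomial.

Let $0\ne\tau\in\mathbb C^{d-1}$ and let $\tau_k$ be its last nonzero coordinate. The upper right corner of $T(\tau)$ of order $d-k-1$ is triangular with diagonal entries $\tau_k$. If the last $4r$ coordinates of $\tau$ vanish, then $\rank T(\tau)\ge d-k-1>4r$. Thus the complex algebraic cone $\{\tau:\rank T(\tau)\le4r\}$ meets a linear subspace of codimension $4r$ only at the origin. Its dimension is therefore at most $4r$. Its real points of unit length form a set of dimension at most $4r-1$, and each of them contributes a range of dimension at most $4r$. Hence $\dim{\cal R}_r\le8r-1$.

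Let $\Gamma:=\E[wbb^\top]$. The row of $M$ with index $t$ equals
$$
\E[wa^{t-1}X(1)b^\top]+\sum_{s=2}^t\eta(s)^\top\E[wa^{t-s}bb^\top].
$$
So for $u,v\in\R^r$ the map $\eta\mapsto Hu+Mv$ is affine, and $(Mv)_t$ involves no shock later than $\eta(t)$. Moreover,
\begin{equation}\label{tri}
(Hu)_t=u^\top\eta(t+1),\qquad (Mv)_t=(\Gamma v)^\top\eta(t)+\text{an affine function of earlier shocks},
\end{equation}
the second relation holding for $t\ge2$. By this triangular form, the map has rank $d$ if $u\ne0$, and rank at least $d-1$ if $u=0$, $v\ne0$.

Consider the paths $\eta$ for which $Hu+Mv\in{\cal R}_r$ for some unit vector $(u,v)$. Those arising from $u\ne0$ form a semialgebraic set of codimension at least
$$
d-(8r-1)-(2r-1)\ge1 .
$$
Those arising from $u=0$ form a set of codimension at least $(d-1)-(8r-1)-(r-1)\ge1$. So for generic $\eta$, no nontrivial combination $Hu+Mv$ lies in ${\cal R}_r$. Since $0\in{\cal R}_r$, the $2r$ columns are independent, and their span $V$ is separated. Finally, $B=(H,M)(M,-H)^\top$ with both factors of rank $2r$, so $\ran B=V$. \hfill$\Box$

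\medskip
The following lemma is a weighted form, local in frequency, of the moment induction used by Strichartz \cite{St} for the Radon transform.

\begin{lemma}\label{lem:shear} Let $I$ be an open interval, $\phi$ a bounded continuous function, $\rho\in\R$, and $\nu$ a finite signed measure on $[-1,1]\times\R$. Suppose that
\begin{equation}\label{shear}
\int\phi(u+av)\,e^{\i(u+av+\rho v)m}\,\nu(\d a,\d m)=0
\end{equation}
for all $(u,v)$ in a neighbourhood of $I\times\{0\}$. Put $f_l(u):=\int a^le^{\i um}\,\d\nu$. If $f_l=0$ on $I$ for $0\le l<k$, then $\phi f_k$ coincides on $I$ with a polynomial of degree less than $k$ (with zero, if $k=0$).
\end{lemma}

\noi{\sc Proof.} Let $\chi$ be a smooth function with compact support in $I$. For small $|v|$, multiply \eqref{shear} by $\chi(u)$, integrate over $u$, and substitute $u\mapsto u-av$. This gives
$$
\iint\chi(u-av)\,\phi(u)\,e^{\i(u+\rho v)m}\,\d u\,\d\nu=0.
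$$
Expand $\chi(u-av)$ in $v$ to order $k$. The remainder is $O(|v|^{k+1})$ in $L^1(\d u)$, uniformly in $|a|\le1$. Hence
$$
\sum_{l=0}^k\frac{(-v)^l}{l!}\int\chi^{(l)}(u)\,\phi(u)\,f_l(u+\rho v)\,\d u=O(|v|^{k+1}).
$$
For small $|v|$ we have $u+\rho v\in I$ on the support of $\chi$, so the terms with $l<k$ vanish. Dividing by $v^k$ and letting $v\to0$ gives $\int\chi^{(k)}\phi f_k\,\d u=0$. Thus the $k$th distributional derivative of the continuous function $\phi f_k$ vanishes on $I$. \hfill$\Box$

\end{document}
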